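# Time-consistent risk processes are càdlàg semimartingales, without convexity or domination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bion-Nadal proved that a normalized, time-consistent convex risk measure that is continuous from above has càdlàg risk processes, provided some equivalent probability has zero penalty. We remove both convexity and the zero-penalty measure. One-sided monotone continuity at time 0 makes every risk process a càdlàg semimartingale, once the largest event that the risk measure ignores is discarded. The proof rests on a Bichteler–Dellacherie theorem for $\{0,1\}$-valued strategies. In a Brownian filtration we deduce a representation by backward stochastic differential equations (BSDEs) with no convexity or domination hypothesis. This answers the question of Coquet, Hu, Mémin and Peng for cash-additive, monotonically continuous nonlinear expectations of bounded variables.

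## 1. Setting and results

Let $(\Omega,\mathcal F,(\mathcal F_t)_{0\le t\le1},P)$ satisfy the usual conditions, with $\mathcal F_0$ trivial and $\mathcal F_1=\mathcal F$. An infinite horizon reduces to this case by a deterministic time change. For a stopping-time horizon $T$, use the filtration $(\mathcal F_{t\wedge T})$.

A *valuation at a stopping time* $\sigma$ is a nondecreasing map $\mathcal G:L^\infty\to L^\infty(\mathcal F_\sigma)$ such that
$$\mathcal G0=0,\qquad \mathcal G(X+\eta)=\mathcal GX+\eta\quad\text{for }\eta\in L^\infty(\mathcal F_\sigma).$$
A *dynamic valuation* is a family $(\mathcal E_t)$ of valuations at deterministic times with $\mathcal E_s\mathcal E_t=\mathcal E_s$ for $s\le t$. Write $Y^X_t=\mathcal E_tX$.

Every monotone, translation invariant, time-consistent family $(\rho_{s,t})$, whether or not it is convex or normalized, gives a dynamic valuation
$$\mathcal E_tX=\rho_{t,1}(-X)-\rho_{t,1}(0).$$
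Indeed $\rho_{t,1}(-\mathcal E_tX)=\rho_{t,1}(-X)$, and time consistency carries this equality back to $s\le t$.

We use the following conditions, all of which concern $\mathcal E_0$ only.

* **(↑)** $X_n\uparrow X$ in $L^\infty$ (a.s.) implies $\mathcal E_0X_n\to\mathcal E_0X$. This is continuity from above of $\rho_{0,1}$. Condition **(↓)** is the same for decreasing sequences.
* An event $A$ is *negligible* if $\mathcal E_0X=\mathcal E_0X'$ whenever $X=X'$ off $A$. This is Savage's notion of a null event. We call $\mathcal E$ **faithful** if every negligible event is $P$-null.
* $\mathcal E$ is **relevant** if $X\ge0$ and $X\ne0$ imply $\mathcal E_0X>0$.
* $\mathcal E$ is **strictly monotone** if $X\ge X'$ and $X\ne X'$ imply $\mathcal E_0X>\mathcal E_0X'$.

Strict monotonicity implies relevance, which implies faithfulness. Passing to the *conjugate* $X\mapsto-\mathcal E_t(-X)$ exchanges (↑) and (↓), and preserves negligible events and strict monotonicity.

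### Previous results

**Path regularity.** Delbaen [5] treated coherent risk measures. Bion-Nadal [3] obtained càdlàg versions in the convex case, assuming continuity from above, time consistency at all stopping times, and a probability $Q\sim P$ with zero penalty. The risk process is then a $Q$-supermartingale. The recent extension from deterministic times to stopping times in [9] also uses a zero-penalty measure.

Without convexity, Bayraktar and Yao [1, §2] obtained càdlàg versions under strict monotonicity, continuity from both sides, and the condition $\mathcal E_0(n1_A)\to\infty$ whenever $P(A)>0$. Their result does not give the semimartingale property.

**BSDE representation.** Coquet, Hu, Mémin and Peng [4] asked whether every sufficiently regular filtration-consistent nonlinear expectation comes from a BSDE. Strict monotonicity is part of their definition. They proved this for cash-additive expectations dominated by the one with driver $\mu|z|$. Later results assume other domination conditions [10, 13], independent increments with further conditions [12], or convexity with entropic domination [9]. The related penalty representation in [7] assumes convexity and a zero-penalty measure.

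### New results

**Theorem A.** *Let $\mathcal E$ be a dynamic valuation satisfying (↑) or (↓).*

1. *If $\mathcal E$ is faithful, then for every $X\in L^\infty$ the process $Y^X$ has a càdlàg modification, and this modification is a semimartingale.*
2. *In that case, for each stopping time $\sigma$, the map $\mathcal E_\sigma X:=Y^X_\sigma$ is the unique valuation at $\sigma$ with $\mathcal E_0\mathcal E_\sigma=\mathcal E_0$. Moreover $\mathcal E_\sigma\mathcal E_\tau=\mathcal E_\sigma$ for $\sigma\le\tau$.*
3. *In general there is an a.s. largest negligible event $N$, and $P(N)<1$. Under $P^*=P(\cdot\mid N^c)$, with the filtration augmented, $\mathcal E$ induces a faithful dynamic valuation. Thus parts 1 and 2 always hold under $P^*$.*

A zero-penalty measure $Q\sim P$ gives $\mathcal E_0\ge E_Q$, hence faithfulness. So Theorem A contains the modification theorem of [3] and, on $L^\infty$, that of [1]. Non-degeneracy in the sense of [3] also implies faithfulness. Hence the hypothesis $\mathcal M^0_{0,\infty}\ne\emptyset$ in the main corollary of [3] is unnecessary for a càdlàg version. Section 6 shows that faithfulness, continuity and cash additivity cannot be dropped from part 1.

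For the next theorem, let the filtration be the augmented filtration of a $d$-dimensional Brownian motion $B$, with predictable σ-field $\mathcal P$. A *driver* is a $\mathcal P\otimes\mathcal B(\mathbb R^d)$-measurable function $g$ with values in $(-\infty,\infty]$, lower semicontinuous in $z$, with $g(t,0)=0$.

A *bounded supersolution* with terminal value $X$ is a bounded càdlàg adapted process $Y$ satisfying
$$Y_t=X+\int_t^1g(s,Z_s)\,ds-\int_t^1Z_s\,dB_s+K_1-K_t .$$
Here $Z$ is predictable, $\int_0^1(|Z_s|^2+|g(s,Z_s)|)\,ds<\infty$ a.s., and $K$ is adapted, càdlàg and nondecreasing with $K_0=0$. It is a *solution* if $K=0$.

**Theorem B.** *Let $\mathcal E$ be a dynamic valuation in the Brownian filtration.*

1. *If $\mathcal E$ is relevant and satisfies (↑), there is a driver $g$ such that, for every $X\in L^\infty$, $Y^X$ is the smallest bounded supersolution with terminal value $X$.*
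2. *If $\mathcal E$ is strictly monotone and satisfies (↑) and (↓), there is a real-valued driver $g$, continuous in $z$, such that every $Y^X$ is the unique bounded solution with terminal value $X$. This driver is unique up to a $dt\otimes dP$-null set. It automatically has quadratic growth in the following sense: there are predictable processes $\alpha^k$ with values in $[0,\infty]$ such that*
$$|g(t,z)|\le\alpha^k_t+k|z|^2,\qquad \int_0^1\alpha^k_t\,dt\to0\quad\text{a.s. as }k\to\infty.$$

Both theorems concern bounded variables. Some of the cited results also treat unbounded ones, under their stronger hypotheses.

The main tool holds in any filtration. An *elementary strategy* is a process $H=\sum_{i<\ell}H_i1_{(t_i,t_{i+1}]}$, where $0=t_0<\dots<t_\ell=1$ is a deterministic grid and $H_i\in L^\infty(\mathcal F_{t_i})$. Its gain is
$$(H\cdot Y)_t=\sum_iH_i(Y_{t_{i+1}\wedge t}-Y_{t_i\wedge t}).$$
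It is *binary* if every $H_i$ takes values in $\{0,1\}$. We say that $Y$ has a *windfall on* an event $A$ if there are binary strategies $H^n$ and a constant $C$ such that

* $(H^n\cdot Y)_1\ge-C$;
* $(H^n\cdot Y)_1\to\infty$ in probability on $A$;
* $P(A^c\cap\{H^n\not\equiv0\})\to0$.

**Theorem C.** *Let $Y$ be a bounded adapted process with no windfall on any event of positive probability.*

1. *Almost surely, $Y$ has left and right limits along the dyadic rationals at every time.*
2. *If $Y$ is càdlàg, it is a semimartingale.*

The criteria of Delbaen–Schachermayer [8, §7] and Beiglböck–Schachermayer–Veliyev [2] use strategies that can be rescaled and averaged. A non-convex valuation is compatible with neither operation. This is why we need binary strategies whose gains diverge on one fixed event.

## 2. Proof of Theorem C

By scaling, assume $|Y|\le1$.

### Part 1

Fix rationals $a<b$. Let $U_k$ count the upcrossings of $[a,b]$ on the $k$-th dyadic grid. Put $U=\sup_kU_k$ and $A=\{U=\infty\}$. Choose $k_n$ with $P(A\cap\{U_{k_n}<2n\})\le1/n$.

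On grid $k_n$, let $H^n$ be Doob's upcrossing strategy, started only after $n$ upcrossings have been completed. Then
$$(H^n\cdot Y)_1\ge(b-a)(U_{k_n}-n)^+-2,$$
and $P(A^c\cap\{H^n\not\equiv0\})\le P(n\le U<\infty)\to0$. This is a windfall on $A$, so $P(A)=0$. Part 1 follows.

### Part 2

Suppose $Y$ is càdlàg but not a semimartingale. We construct a windfall on an event of positive probability. Step 1 adapts the discrete Doob decomposition argument of [8, §7] and [2].

**Step 1: almost increasing gains that diverge on a fixed event.**

The Bichteler–Dellacherie theorem [2, Theorem 1.2] says that a càdlàg adapted process is a semimartingale if the integrals of simple integrands bounded by 1 are bounded in probability. By right continuity, stopping times in these integrands can be rounded up to deterministic grids. So there is $\delta>0$ such that, for every $c$, some elementary $f$ with $|f|\le1$ satisfies $P(|(f\cdot Y)_1|>c)>2\delta$.

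Fix $R\ge3$ and take $c>R$. On the grid of $f$, put
$$\Delta_i=Y_{t_{i+1}}-Y_{t_i},\qquad b_i=E[\Delta_i\mid\mathcal F_{t_i}],\qquad V_k=\sum_{i<k}|b_i|,$$
and let $\nu=\ell\wedge\min\{k:V_k\ge R\}$. Since $V_\nu\le R+2$,
$$E\sum_{i<\nu}(\Delta_i-b_i)^2\le E\sum_{i<\nu}\Delta_i^2
=E[Y_{t_\nu}^2-Y_0^2]-2E\sum_{i<\nu}Y_{t_i}b_i\le2R+5. \tag{1}$$
On $\{V_\ell<R\}$ we have $|(f\cdot Y)_1|\le R+|\sum_{i<\nu}f_i(\Delta_i-b_i)|$. Chebyshev's inequality therefore gives
$$2\delta<P(V_\ell\ge R)+\frac{2R+5}{(c-R)^2}.$$
Taking $c$ large, we obtain a grid with $P(V_\ell\ge R)\ge\delta$.

On this grid set $h_i=R^{-3/4}\operatorname{sgn}(b_i)1_{\{i<\nu\}}$. Let $K$ be the right-continuous step process with $K_{t_k}=R^{-3/4}V_{k\wedge\nu}$. Then $P(K_1\ge R^{1/4})\ge\delta$. By (1) and Doob's inequality,
$$\big\|\sup_t|(h\cdot Y)_t-K_t|\big\|_2\le R^{-3/4}\big(2+2\sqrt{2R+5}\big)\to0\qquad(R\to\infty).$$

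Every sequence of nonnegative random variables has forward convex combinations converging a.s. in $[0,\infty]$ [8, Lemma A1.1]. Apply this to the variables $K_1$ for $R=3,4,\dots$, and use the same weights for $h$ and $K$. We obtain elementary strategies $h^n$ with $|h^n|\le1$, and adapted nondecreasing step processes $K^n$ on the same grids. Each $K^n$ starts at 0 and has jumps at most 1, and
$$\sup_t|(h^n\cdot Y)_t-K^n_t|\to0\ \text{ in }L^2,\qquad K_1^n\to\kappa\ \text{ a.s.}$$
Concavity of $x\mapsto\min(x/r,1)$ gives $E\min(\kappa/r,1)\ge\delta$ for every $r>0$. Hence $A=\{\kappa=\infty\}$ has probability at least $\delta$.

**Step 2: an interval on which the gain is large and $Y$ barely moves.**

Fix $\varepsilon\in(0,1)$ and $L\ge1$. Let $O$ be the largest number of intervals $[s,t]$ with disjoint interiors and $|Y_t-Y_s|>\varepsilon$. It is a finite random variable because $Y$ is càdlàg. Choose an integer $J\ge1$ with
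$$E\min(O/J,1)\le\varepsilon,\qquad P(J\le\kappa<\infty)<\varepsilon.$$
Then take $(h,K)=(h^n,K^n)$ with $n$ so large that each of the events
$$A\cap\{K_1<2JL\},\qquad A^c\cap\{K_1\ge JL\},\qquad\Big\{\sup_t|(h\cdot Y)_t-K_t|>\tfrac12\Big\} \tag{2}$$
has probability at most $\varepsilon$. From now on $(t_i)$ is the grid of $(h,K)$, and $\Delta_i$ refers to this grid.

Let $\tau_j$ be the first grid time at which $K\ge jL$, or 1 if there is none. Put
$$\Lambda_j=\Big\{\sup_{\tau_j\le t\le\tau_{j+1}}|Y_t-Y_{\tau_j}|>\varepsilon\Big\}.$$
Since $\sum_{j=J}^{2J-1}1_{\Lambda_j}\le\min(O,J)$, some deterministic $j\in\{J,\dots,2J-1\}$ has $P(\Lambda_j)\le\varepsilon$.

Fix this $j$. Put $\sigma=\tau_j$ and $W_t=Y_t-Y_\sigma$ for $t\ge\sigma$. Let $\tau$ be the minimum of $\tau_{j+1}$ and the first grid time $t\ge\sigma$ with $|W_t|>\varepsilon$.

**Step 3: randomized rounding.**

Define
$$p_i=1_{\{\sigma\le t_i<\tau\}}\Big(\frac12+\frac{h_i}4-\frac{W_{t_i}}{4\varepsilon}\Big)\in[0,1],
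\qquad Q_{t_k}=\sum_{i<k}1_{\{\sigma\le t_i<\tau\}}\Delta_i^2.$$
At grid times $t\in[\sigma,\tau]$, summation by parts gives
$$(p\cdot Y)_t=\frac{W_t}2+\frac{(h\cdot Y)_t-(h\cdot Y)_\sigma}4+\frac{Q_t-W_t^2}{8\varepsilon}. \tag{3}$$
The term $Q_t/(8\varepsilon)$ will pay for rounding $p$ to a binary strategy.

For $u\in[0,1]^\ell$, define the binary strategy $H^u_i=1_{\{u_i<p_i\}}$, and put $M^u=(H^u-p)\cdot Y$. Fix $\omega$ and let $u$ be uniformly distributed. The increments of $M^u$ are then independent and centered. The $i$-th lies in an interval of length $|\Delta_i|$, and vanishes unless $\sigma\le t_i<\tau$.

Hoeffding's lemma states that $Ee^{\lambda\xi}\le e^{\lambda^2r^2/8}$ when $\xi$ is centered and lies in an interval of length $r$. Thus, in the randomness $u$,
$$\exp\Big(-\frac1\varepsilon\Big(M^u_{t_k}+\frac{Q_{t_k}}{8\varepsilon}\Big)\Big),\qquad k=0,\dots,\ell,$$
is a positive supermartingale starting at 1. By the maximal inequality and Fubini's theorem, there is a deterministic $u$ with
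$$P\Big(\min_k\Big(M^u_{t_k}+\frac{Q_{t_k}}{8\varepsilon}\Big)\le-1\Big)\le e^{-1/\varepsilon}\le\varepsilon. \tag{4}$$

Let $G$ be the complement of the union of $\Lambda_j$, the third event in (2), and the event in (4). Then $P(G)\ge1-3\varepsilon$. On $G$ we have $\tau=\tau_{j+1}$, and (3) gives, at grid times $t\in[\sigma,\tau]$,
$$(H^u\cdot Y)_t\ge-\frac\varepsilon2+\frac{K_t-K_\sigma-1}4-\frac\varepsilon8-1\ge\frac{K_t-K_\sigma}4-2.$$

Let $H$ be $H^u$, switched off from the first grid time at which its gain is below $-2$. Then $(H\cdot Y)_1\ge-4$ everywhere, and $H=H^u$ on $G$.

On $G\cap\{K_1\ge2JL\}$ we have $K_\tau-K_\sigma\ge L-1$. On $\{K_1<JL\}$ we have $\sigma=1$, so $H\equiv0$. By (2),
$$P\Big(A\cap\Big\{(H\cdot Y)_1<\frac{L-1}4-2\Big\}\Big)\le4\varepsilon,\qquad P(A^c\cap\{H\not\equiv0\})\le\varepsilon.$$
Taking $\varepsilon=1/m$ and $L=m\to\infty$ produces a windfall on $A$, a contradiction. ∎

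## 3. Four lemmas on valuations

In this section $\mathcal E$ satisfies (↑).

Any valuation $\mathcal G$ at $\sigma$ satisfies $|\mathcal GX|\le\|X\|_\infty$. It is also *local*: if $X=X'$ on $D\in\mathcal F_\sigma$, then $\mathcal GX=\mathcal GX'$ on $D$. This follows from $|X-X'|\le c1_{D^c}$.

Call $\mathcal G$ *consistent* if $\mathcal E_0\mathcal G=\mathcal E_0$. In that case
$$\mathcal E_0(\eta+1_DX)=\mathcal E_0(\eta+1_D\mathcal GX)\qquad(\eta\in L^\infty(\mathcal F_\sigma),\ D\in\mathcal F_\sigma). \tag{5}$$

**Lemma 1.** *If $\xi,\xi_n\in L^\infty$, $\xi_n\ge-C$ and $(\xi-\xi_n)^+\to0$ in probability, then $\mathcal E_0\xi\le\liminf_n\mathcal E_0\xi_n$.*

*Proof.* Pass to a subsequence that realizes the lower limit and along which the convergence is almost sure. Then $\inf_{m\ge n}(\xi_m\wedge\xi)$ is at most $\xi_n$ and increases to $\xi$. Apply (↑). ∎

**Lemma 2.**

(a) *If for some $\varepsilon>0$ we have $\mathcal E_0(X+\varepsilon1_A)\le\mathcal E_0X$ for all $X$, then $A$ is negligible.*

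(b) *Countable unions of negligible events are negligible.*

(c) *Suppose a consistent valuation $\mathcal G$ at $\sigma$ exists. Let $\xi\in L^\infty(\mathcal F_\sigma)$ satisfy $\mathcal E_0(\eta+1_D\xi)\le\mathcal E_0\eta$ for all $\eta\in L^\infty(\mathcal F_\sigma)$ and $D\in\mathcal F_\sigma$. Then $\{\xi>0\}$ is negligible.*

*Proof.* (a) If $X=X'$ off $A$, then $X'\le X+n\varepsilon1_A$ for some $n$. Iterating the hypothesis gives $\mathcal E_0X'\le\mathcal E_0X$. Now exchange $X$ and $X'$.

(b) Finite unions are immediate. Increasing unions follow from (a) and (↑).

(c) For $D=\{\xi\ge\varepsilon\}$ and any $X$,
$$\mathcal E_0(X+\varepsilon1_D)=\mathcal E_0(\mathcal GX+\varepsilon1_D)\le\mathcal E_0(\mathcal GX+1_D\xi)\le\mathcal E_0X.$$
Apply (a) and (b). ∎

**Lemma 3.** *Let $H^1,\dots,H^m$ be binary strategies with $\sum_jH^j\le1$, and let $S=\sum_jH^j\cdot Y^{X_j}$. Then $\mathcal E_tS_1=S_t$ for every $t$. In particular, if the stopping time $\sigma$ takes finitely many values, then $X\mapsto Y^X_\sigma$ is a consistent valuation at $\sigma$.*

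*Proof.* Use a common grid containing $t$. Locality gives $\mathcal E_{t_i}(S_{t_{i+1}}-S_{t_i})=0$, and backward induction proves the first claim. In the second claim, the valuation properties follow from locality on each event $\{\sigma=t\}$. Consistency follows from the first claim with $H=1_{(0,\sigma]}$. ∎

**Lemma 4.** *If $Y^X$ has a windfall on $A$, then $A$ is negligible.*

*Proof.* Let $H^n$ be the strategies of the windfall. Let $\sigma_n$ be the first grid time $t_i$ with $H^n_i=1$, or 1 if there is none. Given $X'\in L^\infty$, put
$$\xi_n=Y^{X'}_{\sigma_n}+(H^n\cdot Y^X)_1.$$
Since $1_{(0,\sigma_n]}+H^n\le1$, Lemma 3 gives $\mathcal E_0\xi_n=\mathcal E_0X'$.

The $\xi_n$ are uniformly bounded below, they tend to $\infty$ in probability on $A$, and $P(A^c\cap\{\xi_n\ne X'\})\to0$. Lemma 1 gives $\mathcal E_0(X'+1_A)\le\mathcal E_0X'$. Apply Lemma 2(a). ∎

## 4. Proof of Theorem A

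By conjugation we may assume (↑).

**Parts 1 and 2.** Let $\mathcal E$ be faithful and put $Y=Y^X$. By Lemma 4 and Theorem C(1), the right limits of $Y$ along the dyadics define a càdlàg adapted process $\bar Y$, with $\bar Y_1=X$.

For a stopping time $\sigma$, put $\sigma_n=1\wedge2^{-n}(\lfloor2^n\sigma\rfloor+1)$. Then $Y_{\sigma_n}\to\bar Y_\sigma$ boundedly and a.s.

Let $\mathcal G$ be any consistent valuation at $\sigma$. Take $\eta\in L^\infty(\mathcal F_\sigma)$ and $D\in\mathcal F_\sigma$. Applying (5) at $\sigma_n$ and at $\sigma$ gives
$$\mathcal E_0\big(\eta+1_D(X-Y_{\sigma_n})\big)=\mathcal E_0\eta,$$
$$\mathcal E_0\big(\eta+1_D(Y_{\sigma_n}-\mathcal GX)\big)=\mathcal E_0\big(\eta+1_D(X-\mathcal GX)\big)=\mathcal E_0\eta.$$
Let $n\to\infty$ using Lemma 1. In the first resulting inequality, replace $X$ by $\mathcal GX$ using (5). We obtain
$$\mathcal E_0\big(\eta\pm1_D(\mathcal GX-\bar Y_\sigma)\big)\le\mathcal E_0\eta.$$
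By Lemma 2(c) and faithfulness,
$$\mathcal GX=\bar Y_\sigma. \tag{6}$$

Taking $\mathcal G=\mathcal E_t$ shows that $\bar Y$ is a modification of $Y$. Terminal gains of elementary strategies are unchanged by modification. So Lemma 4 and Theorem C(2) show that $\bar Y$ is a semimartingale.

The map $X\mapsto\bar Y^X_\sigma$ is a valuation at $\sigma$, by passage to the limit from $\sigma_n$. Moreover,
$$\mathcal E_0Y_{\sigma_n}=\mathcal E_0X,\qquad \mathcal E_0(\bar Y_\sigma+X-Y_{\sigma_n})=\mathcal E_0\bar Y_\sigma.$$
Lemma 1 gives $\mathcal E_0\bar Y_\sigma\le\mathcal E_0X\le\mathcal E_0\bar Y_\sigma$, so this valuation is consistent. It is unique by (6). For $\sigma\le\tau$, the map $\mathcal E_\sigma\mathcal E_\tau$ is also a consistent valuation at $\sigma$, so it equals $\mathcal E_\sigma$.

**Part 3.** By Lemma 2(b), there is a negligible event $N$ of maximal probability, and it a.s. contains every other one. Since $\mathcal E_01\ne\mathcal E_00$, we have $P(N)<1$.

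Suppose $X=X'$ off $N$. For $\eta\in L^\infty(\mathcal F_t)$ and $D\in\mathcal F_t$, negligibility and (5) give
$$\mathcal E_0\big(\eta+1_D(\mathcal E_tX'-\mathcal E_tX)\big)=\mathcal E_0\big(\eta+1_D(X'-\mathcal E_tX)\big)=\mathcal E_0\big(\eta+1_D(X-\mathcal E_tX)\big)=\mathcal E_0\eta.$$
By Lemma 2(c) and symmetry, $\mathcal E_tX=\mathcal E_tX'$ off $N$. Thus $\mathcal E_t$ is well defined on $L^\infty(P^*)$. The axioms and (↑) pass to this quotient, which is faithful by maximality of $N$. ∎

## 5. Proof of Theorem B

We use the càdlàg versions from Theorem A, and "a.e." refers to $dt\otimes dP$. In Steps 1–5, $\mathcal E$ is relevant and satisfies (↑).

Call a càdlàg adapted process $S$ with $S_0=0$ *subneutral* if $\mathcal E_0S_\tau\le0$ for every stopping time $\tau$ such that the stopped process $S^\tau$ is bounded.

**Step 1: limits and pasting.** Suppose subneutral processes $S^n$ have jumps bounded by a common constant and converge to $S$ uniformly in probability. Then $S$ is subneutral. Indeed, if $|S^\tau|\le b$, put $\tau_n=\tau\wedge\inf\{t:|S^n_t|>b+1\}$. The processes $(S^n)^{\tau_n}$ are uniformly bounded and $S^n_{\tau_n}\to S_\tau$ in probability, so Lemma 1 applies.

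It follows that, for disjoint predictable sets $D_1,\dots,D_m$,
$$\sum_{j\le m}1_{D_j}\cdot Y^{X_j}\quad\text{is subneutral.} \tag{7}$$
These stochastic integrals exist by Theorem A. If the indicators are binary strategies, (7) follows from Lemma 3 and Theorem A(2).

For the general case, note that such sets form an algebra generating $\mathcal P$ on $(0,1]\times\Omega$. Let $C$ be the sum of the brackets of the martingale parts and the variations of the predictable parts of the $Y^{X_j}$. Approximate the $D_j$ by disjoint sets of the algebra in the finite measure $D\mapsto E[(1+C_1)^{-1}\int1_D\,dC]$. The integrals converge uniformly in probability and have uniformly bounded jumps. This proves (7).

**Step 2: decomposition.** For predictable $(Z,a)$ with $\int_0^1(|Z|^2+|a|)\,dt<\infty$ a.s., write
$$I(Z,a)=\int_0^\cdot Z\,dB-\int_0^\cdot a\,dt.$$
The bounded semimartingale $Y^X$ is special. By martingale representation, $Y^X=Y^X_0+\int Z^XdB-V$ with $V$ predictable and of finite variation.

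The densities of $dt$ and $dV$ with respect to $dt+|dV|$ can be chosen predictable [11, I.3.13]. Hence $dV=a^Xdt+1_{D^X}dV$, where $a^X$ is predictable and $D^X$ is a predictable set with Lebesgue-null sections. There is also a predictable $D'\subset D^X$ such that $-1_{D'}dV$ is the negative part of $1_{D^X}dV$.

The process $1_{D'}\cdot Y^X$ is nondecreasing, has bounded jumps, and is subneutral by (7). Stopping it when it exceeds 1 and using relevance shows that it vanishes. Thus
$$Y^X=Y_0^X+I(Z^X,a^X)-K^X,\qquad I(Z^X,a^X)=1_{(D^X)^c}\cdot Y^X, \tag{8}$$
where $K^X$ is nondecreasing and singular with respect to $dt$.

**Step 3: the attainable pairs.** In the Brownian filtration, convergence in $dt\otimes dP$-measure is separable and metrizable. Choose $X_1=0,X_2,\dots$ such that the pairs $(Z^j,a^j)=(Z^{X_j},a^{X_j})$ are dense among all pairs $(Z^X,a^X)$. We take $(Z^1,a^1)=(0,0)$. Define
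$$\Gamma(t,\omega)=\overline{\{(Z^j_t(\omega),a^j_t(\omega)):j\ge1\}}\subset\mathbb R^{d+1}.$$
A *selection* is a predictable pair $(Z,a)$ that lies in $\Gamma$ a.e. and is integrable as in Step 2. Every $(Z^X,a^X)$ is a selection.

For every selection, $I(Z,a)$ is subneutral. To see this, let $j_n(t,\omega)$ be the first $j$ with $|(Z^j,a^j)-(Z,a)|<1/n$. By (7) and (8), the continuous process
$$\sum_{j\le m}1_{\{j_n=j\}}\cdot I(Z^j,a^j)$$
is subneutral. Let $m\to\infty$ and then $n\to\infty$, using Step 1 each time.

**Step 4: the quadratic bound.** Put
$$\alpha^k=\sup_j(-a^j-k|Z^j|^2)\in[0,\infty].$$
These processes decrease in $k$. We claim that
$$\int_0^1\alpha^k\,dt\to0\quad\text{a.s.} \tag{9}$$

Fix $\varepsilon>0$ and let $A=\bigcap_k\{\int_0^1\alpha^kdt>\varepsilon\}$. For each $k$, monotone convergence provides $m$ such that $\beta=\max_{j\le m}(-a^j-k|Z^j|^2)\ge0$ satisfies
$$P\Big(A\cap\Big\{\int_0^1\beta\,dt\le\varepsilon\Big\}\Big)\le\frac1k.$$
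The first maximizing index gives a selection $(Z,a)$ with $-a=\beta+k|Z|^2$.

Let $\tau_k$ be the first time at which $-\int a\,dt$ reaches $\varepsilon$ or $|\int Z\,dB|$ reaches 1, and let $\tau_k=1$ if neither happens. Doob's inequality gives
$$E\sup_{t\le\tau_k}\Big|\int_0^tZ\,dB\Big|^2\le\frac{4\varepsilon}k.$$
So $\xi_k=I(Z,a)_{\tau_k}$ satisfies $\xi_k\ge-1$ and $(\varepsilon1_A-\xi_k)^+\to0$ in probability. Also $\mathcal E_0\xi_k\le0$ by Step 3. Lemma 1 gives $\mathcal E_0(\varepsilon1_A)\le0$, so $P(A)=0$ by relevance. This proves (9). In particular, $\alpha^k\downarrow0$ a.e.

**Step 5: proof of part 1.** On the predictable set where $\alpha^k\to0$, define
$$g(t,z)=\sup_n\ \inf\{a^j_t:|Z^j_t-z|<1/n\},\qquad\inf\emptyset=\infty.$$
Put $g=0$ elsewhere. This function is measurable and lower semicontinuous in $z$. For a.e. $(t,\omega)$ its definition gives:

* $g(t,z)\ge-\alpha^k_t-k|z|^2$ for all $k$ and $z$;
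* $g(t,z)\le a$ whenever $(z,a)\in\Gamma$;
* $(z,g(t,z))\in\Gamma$ whenever $g(t,z)<\infty$.

In particular $g>-\infty$ and $g(t,0)=0$, so $g$ is a driver.

The first two properties and (9) show that $g(t,Z^X_t)$ is a.s. integrable in time. By (8), $Y^X$ is a supersolution, with nondecreasing part $K^X+\int(a^X-g(t,Z^X))\,dt$.

Now let $Y'$ be any bounded supersolution with terminal value $X$ and control $Z'$. Fix $t$ and put $D=\{Y^X_t>Y'_t\}$. Since $(0,0)\in\Gamma$, the pair $1_D1_{(t,1]}\,(Z',g(\cdot,Z'))$ is a selection. Its integral $S$ is continuous and subneutral, and
$$S_s\ge1_D(Y'_{s\vee t}-Y'_t).$$
Thus $S$ is bounded below by a constant. Stop $S$ when it reaches $n$, and let $n\to\infty$. Lemma 1 and (5) give
$$\mathcal E_0\big(1_D(Y^X_t-Y'_t)\big)=\mathcal E_0\big(1_D(X-Y'_t)\big)\le0.$$
Relevance gives $P(D)=0$. By right continuity $Y^X\le Y'$, which proves part 1.

**Step 6: $\Gamma$ is a graph.** From now on assume the hypotheses of part 2. Steps 1–5 also apply to the conjugate valuation, with pairs $(-Z^j,-a^j)$ and set $-\Gamma$. This has three consequences:

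* $K^X=0$ for all $X$;
* $\mathcal E_0I(Z,a)_\tau=0$ whenever $(Z,a)$ is a selection and $I(Z,a)^\tau$ is bounded;
* (9) remains true after redefining $\alpha^k=\sup_j(|a^j|-k|Z^j|^2)$.

With this new definition,
$$|a|\le\alpha^k+k|z|^2\qquad\text{for }(z,a)\in\Gamma. \tag{10}$$

We claim that, a.e., $\Gamma$ contains no two points $(z,a)$ and $(z,a')$ with $a<a'$. The set of all such $(t,\omega,z,a,a')$ is $\mathcal P\otimes\mathcal B(\mathbb R^{d+2})$-measurable. By the von Neumann–Aumann selection theorem, its projection is measurable for the completion of $\mathcal P$, and it has a measurable section over that projection.

If the claim fails, we can therefore find two bounded selections $(Z,a)$ and $(Z,a')$ that vanish off a predictable set of positive measure and satisfy $a<a'$ on it. Let $\tau$ be the time at which $|\int Z\,dB|$ reaches a sufficiently large level, capped at 1. Then $I(Z,a)_\tau\ge I(Z,a')_\tau$, with strict inequality on an event of positive probability. Both variables have $\mathcal E_0$-value 0, contradicting strict monotonicity.

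**Step 7: the $Z^j$ are dense in $\mathbb R^d$ a.e.** Fix $z\in\mathbb Q^d$ and $k\ge1$. Put
$$\varphi=1\wedge\inf_j|Z^j-z|^2,\qquad\theta=1\wedge\inf\Big\{t:\int_0^t\alpha^k\,ds>1\Big\}.$$
Then $\int_0^\theta\alpha^kdt\le1$. For $n\ge1$, set $s_i=(i/n)\wedge\theta$. For $0\le i<n$ define
$$r_i=s_{i+1}\wedge\inf\Big\{t\ge s_i:|z\cdot(B_t-B_{s_i})|\ge\frac1{4k}\Big\},\qquad\zeta_i=z\cdot(B_{r_i}-B_{s_i}).$$

Fix $i$, and let $(Y,Z,a)$ be the processes associated with the terminal value $\zeta_i$. Then $|Y|\le1/(4k)$, and $Y_{r_i}=\zeta_i$ by Theorem A(2). Let $\tau$ be a stopping time in $[s_i,r_i]$ for which $\int_{s_i}^\tau|Z|^2dt$ is bounded. Itô's formula for $Y^2$ and (10) give
$$E\int_{s_i}^\tau|Z|^2dt\le EY_\tau^2+\frac1{2k}E\int_{s_i}^\tau(\alpha^k+k|Z|^2)\,dt.$$
Absorb the $|Z|^2$ term on the left and let $\tau\uparrow r_i$. Since $E\zeta_i^2\le|z|^2/n$,
$$E\int_{s_i}^{r_i}|Z|^2dt\le\frac{2|z|^2}n+\frac1kE\int_{s_i}^{r_i}\alpha^kdt.$$
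Using (10) again,
$$E\int_{s_i}^{r_i}|a|\,dt\le e_i:=\frac{2k|z|^2}n+2E\int_{s_i}^{r_i}\alpha^kdt,\qquad\sum_ie_i\le2k|z|^2+2.$$

The square-integrable martingale $M=\int1_{(s_i,r_i]}(Z-z)\,dB$ has terminal value
$$M_1=\int_{s_i}^{r_i}a\,dt-Y_{s_i}.$$
Hence $Y_{s_i}=E[\int_{s_i}^{r_i}a\,dt\mid\mathcal F_{s_i}]$, and $E|M_1|\le2e_i$.

For $\lambda>0$, let $T$ be the time at which $|M|$ reaches $\lambda$, capped at 1. Then
$$P(\langle M\rangle_1>\lambda^2)\le P(\sup_t|M_t|\ge\lambda)+\lambda^{-2}EM_T^2\le\frac{2E|M_1|}\lambda.$$
Integrating against $2\lambda\,d\lambda$ over $(0,n^{-1/2})$ gives $E[\langle M\rangle_1\wedge n^{-1}]\le8e_i/\sqrt n$.

Since $(Z,a)\in\Gamma$ a.e., we have $\int_{s_i}^{r_i}\varphi\,dt\le\langle M\rangle_1\wedge n^{-1}$. Summing over $i$,
$$E\sum_i\int_{s_i}^{r_i}\varphi\,dt\le\frac{16(k|z|^2+1)}{\sqrt n}.$$
By uniform continuity of Brownian paths, almost surely $r_i=s_{i+1}$ for all $i$ once $n$ is large. Fatou's lemma gives $E\int_0^\theta\varphi\,dt=0$. By (9), $P(\theta=1)\to1$ as $k\to\infty$. Thus $\varphi=0$ a.e., for every $z\in\mathbb Q^d$.

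**Step 8: proof of part 2.** By Step 7 and (10), $g(t,\cdot)$ is a.e. finite and locally bounded on $\mathbb R^d$. By Step 6 its graph is the closed set $\Gamma$, so it is continuous. Set $g=0$ on a predictable null set containing the exceptional points. The growth bound is (9) and (10).

Since $K^X=0$ and $a^X=g(\cdot,Z^X)$, the process $Y^X$ is a solution. Any bounded solution $Y'$ with terminal value $X$ satisfies $Y'\ge Y^X$ by Step 5. The same step for the conjugate valuation, whose driver is $-g(t,-z)$, gives $Y'\le Y^X$.

Finally, suppose that every $Y^X$ is also a solution for a continuous driver $g'$. Uniqueness of the canonical decomposition gives $g'(\cdot,Z^j)=a^j=g(\cdot,Z^j)$ a.e. for every $j$. Step 7 and continuity give $g'=g$. ∎

## 6. Sharpness of Theorem A

**Faithfulness cannot be dropped from part 1.** Let $\Omega=\{1,2,\dots\}\cup\{\infty\}$, and let $P$ charge every point. Reveal the event $\{n\}$ at time $t_n=n/(n+1)$. Put $Q(\{n\})=2^{-n}$ and $Q(\{\infty\})=0$. For $t<1$, every atom of $\mathcal F_t$ has positive $Q$-mass, so $\mathcal E_t=E_Q[\cdot\mid\mathcal F_t]$ is defined everywhere. Let $\mathcal E_1$ be the identity.

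This dynamic valuation is linear and satisfies (↑) and (↓). For $X(n)=(-1)^n$ we have $Y^X_{t_n}(\infty)=(-1)^{n+1}/3$. So there is no left limit at time 1 on the negligible event $\{\infty\}$, which has positive $P$-probability.

**Continuity cannot be dropped.** In a Brownian filtration, put $\mathcal E_t=E[\cdot\mid\mathcal F_t]$ for $t>0$, and
$$\mathcal E_0X=\tfrac12EX+\tfrac12\lim_{t\downarrow0}\operatorname{ess\,sup}E[X\mid\mathcal F_t].$$
This is a sublinear, strictly monotone dynamic valuation. Choose $A_n\in\mathcal F_{1/n}$ with $0<P(A_n)\le4^{-n}$, and let $A=\bigcup_nA_n$. Then $\mathcal E_01_A=(1+P(A))/2$, whereas $\mathcal E_t1_A\to P(A)<1$ as $t\downarrow0$. No right-continuous modification exists. Hence the continuity assumptions cannot simply be omitted from Theorem B either.

**Cash additivity cannot be dropped.** In a one-dimensional Brownian filtration, put $\mathcal E_tX=(E[X^3\mid\mathcal F_t])^{1/3}$. These maps are local, time-consistent, strictly monotone and continuous from both sides, and they fix $\mathcal F_t$-measurable variables.

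Let $\tau$ be the exit time of $B$ from $(-1,1)$, capped at 1, and take $X=B_\tau^{1/3}$. Then $Y_t=B_{t\wedge\tau}^{1/3}$. If $Y$ were a semimartingale, Itô's formula for $Y^3$ would give
$$\langle Y\rangle_\tau\ge\frac19\int_0^\tau|B_t|^{-4/3}dt.$$
The right side is infinite by the occupation formula, because the local time of $B$ at zero is positive at time $\tau$. So $Y$ is not a semimartingale.
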